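# Short proofs of Plambeck's periodicity theorem and of the misère quotient of 0.123

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plambeck's *Taming the wild in impartial combinatorial games* proves a periodicity theorem for misère octal games, and shows by computer that the game 0.123 has a misère quotient of order 20. We prove the periodicity theorem by a single least-counterexample argument. We then determine the quotient of 0.123 by hand, for all heap sizes at once. The two proofs are independent, and both start from the definitions.

## 1. Definitions and statements

In an *octal game*, a move removes some counters from one heap and leaves the rest in zero, one or two nonempty heaps. Whether the move is legal depends only on the number of counters removed and the number of heaps left. A move that removes nothing must split the heap. The game is *finite* if its code has finitely many places, say $d$, so that no move removes more than $d$ counters.

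Write $h_n$ for a heap of $n$ counters. Positions form the free commutative monoid $F$ on $h_1,h_2,\dots$, and $F_M$ denotes the submonoid generated by $h_1,\dots,h_M$. The *norm* of a position is the sum of the squares of its heap sizes. Every move lowers the norm, so misère outcomes are uniquely determined by the following rule.

> **(R)** A position is a P-position if and only if it has an option and none of its options is a P-position.

Write $X\equiv Y$ if $XW$ and $YW$ have the same outcome for every $W\in F$. The *misère quotient* of the game $\Gamma$ is $Q(\Gamma)=F/{\equiv}$. The same construction inside $F_M$ gives the *partial quotient* $Q_M(\Gamma)$.

An *analysis* of $F$, or of $F_M$, consists of a homomorphism $\Phi$ to a commutative monoid $Q$ and a subset $\mathcal P\subseteq Q$. It is *correct at $X$* if
$$X\text{ is a P-position}\iff\Phi(X)\in\mathcal P,$$
and *correct* if this holds throughout its domain. It is *reduced* if $\Phi$ is onto and, for any $u\ne v$ in $Q$, there is a $q\in Q$ such that exactly one of $uq,vq$ lies in $\mathcal P$. By definition, every quotient or partial quotient is a correct, reduced analysis.

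**Observation.** For a correct analysis of $F$, the equality $\Phi(X)=\Phi(Y)$ implies $X\equiv Y$, because $\Phi(XW)=\Phi(YW)$ for all $W$. If the analysis is also reduced, the converse holds: take $W$ with $\Phi(W)=q$. In that case $\Phi$ induces an isomorphism $Q(\Gamma)\cong Q$.

The following results are Theorems 3 and 1 of Plambeck [1].

**Theorem A (periodicity).** Let $\Gamma$ be a finite octal game with $d$ places. Let $r,p\ge1$ and $M\ge 2r+2p+d-2$. Suppose that a correct analysis $(Q,\mathcal P,\Phi)$ of $F_M$ satisfies
$$\Phi(h_{n+p})=\Phi(h_n)\tag{1}$$
for $r\le n\le M-p$. Extend $\Phi$ to $F$ by imposing (1) for all $n\ge r$. Then the extended analysis is correct.

Consequently $h_{n+p}\equiv h_n$ for all $n\ge r$. If the given analysis is the partial quotient $Q_M(\Gamma)$, then $Q(\Gamma)\cong Q_M(\Gamma)$, with quotient map $\Phi$.

The monoid $Q$ need not be finite. The customary range for (1) is $r\le n<2r+p+d$, which corresponds to $M=2r+2p+d-1$ and is therefore covered. The appendix explains why the values on both sides of (1) must belong to the verified analysis.

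**Theorem B (the game 0.123).** The misère quotient of 0.123 is the commutative monoid
$$Q=\langle x,z,a,b\mid x^2=a^2=1,\ z^4=z^2,\ b^4=b^2,\ abz=b,\ b^3x=b^2,\ z^3a=z^2\rangle,$$
which has 20 elements. Its P-positions are $\mathcal P=\{x,xa,zb,z^2,b^2\}$. The heaps $h_1,\dots,h_4$ map to $x,1,z,z$, and from $h_5$ onward the values $x,b^2,1,a,b$ repeat.

## 2. Earlier proofs and what is new

Guy and Smith [2] proved the normal-play periodicity theorem by matching the moves from $h_n$ with those from $h_{n-p}$. Plambeck [1] obtained the misère theorem by combining this matching with a verification procedure for finite $Q$. That procedure uses move pairs, their translates, and a criterion that ranges over all subsets of the heap sizes (his Theorem 2).

The simplest earlier proof I know is Siegel's [3]. It develops reductions of bipartite monoids and proves, by induction, an extension lemma for adjoining one game to a closed set of games. A further induction then adjoins the heaps one at a time.

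Plambeck's proof of Theorem B rests on a computer verification through heap size 12. It considers 4095 sets of heap sizes for each of 15 classes of N-positions. The quotient also appears among the computed solutions of Plambeck and Siegel [5]. I know of no earlier proof by hand.

The contributions here are the two proofs.

* **Theorem A takes one induction.** We fix the periodic extension at the outset and show that it has no smallest error. No verification criterion, extension lemma or chain of intermediate quotients is needed. The move matching is that of Guy and Smith. Excluding a least error by comparison with a smaller position is an idea that Plambeck and Siegel use to prune a computer search [5, Appendix C]. Here it proves periodicity directly.
* **Theorem B needs neither a computer nor Theorem A.** We give a strategy in terms of a nim-sum and two counts. A change of generators then splits $Q$ as the product of the Klein four-group and a five-element monoid. Allemang gave strategies in a similar style for the games 0.26 and 4.7; see [5, Appendix B].

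## 3. Proof of Theorem A

Suppose the extended analysis is incorrect at some position, and choose such a position $X$ of least norm. Then $X\notin F_M$, so $X=Wh_n$ with $n\ge 2r+2p+d-1$. Put $Y=Wh_{n-p}$. By (1), $\Phi(X)=\Phi(Y)$.

The options of $X$ and the options of $Y$ have the same set of $\Phi$-values:

* A move in $W$ is matched by the same move in $W$.
* A move in $h_n$ leaves at least $2(r+p)-1$ counters in at most two heaps, so it leaves a heap of size at least $r+p$. Shortening that heap by $p$ gives a move in $h_{n-p}$.
* A move in $h_{n-p}$ leaves at least $2r$ counters, so it leaves a heap of size at least $r$. Lengthening that heap by $p$ gives a move in $h_n$.

In the last two cases the new move is legal, since it removes the same number of counters and leaves the same number of heaps. By (1), it gives the same $\Phi$-value.

By minimality, the analysis is correct at all options of $X$ and of $Y$. Thus $X$ has an option exactly when $Y$ does, and $X$ has a move to a P-position exactly when $Y$ does. By (R), they have the same outcome. But the analysis is correct at the smaller position $Y$, and $\Phi(X)=\Phi(Y)$. Hence it is correct at $X$, a contradiction.

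The remaining assertions follow from the Observation. ∎

Applying Theorem A to the restriction of the quotient map $F\to Q(\Gamma)$ to $F_M$ also gives the form of the theorem stated in [4, Section 2].

## 4. Proof of Theorem B

The moves of 0.123 are $1\to0$ and, for $n\ge3$, $n\to n-2$ and $n\to n-3$.

### 4.1 Three statistics

Give each heap a *type* (value, weight) as in the middle column below. The empty heap has type $(0,0)$. Heaps of size 3 or 4 are called *special* and are marked with a star. The last column is read from the middle one using the rules.

| Heap size | Type | Types of its options |
|---|---|---|
| 1 | $(1,0)$ | $(0,0)$ |
| 2 | $(0,0)$ | none |
| 3, 4 | $(2,0)^*$ | $(0,0),\ (1,0)$ |
| 5 | $(1,0)$ | $(0,0),\ (2,0)^*$ |
| 6 | $(0,2)$ | $(2,0)^*$ |
| 7 | $(0,0)$ | $(1,0),\ (2,0)^*$ |
| 8, 13, 18, … | $(2,0)$ | $(1,0),\ (0,2)$ |
| 9, 14, 19, … | $(1,1)$ | $(0,0),\ (0,2)$ |
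| 10, 15, 20, … | $(1,0)$ | $(0,0),\ (2,0)$ |
| 11, 16, 21, … | $(0,2)$ | $(1,1),\ (2,0)$ |
| 12, 17, 22, … | $(0,0)$ | $(1,0),\ (1,1)$ |

For a position, let

* $g\in\{0,1,2,3\}$ be the nim-sum (bitwise exclusive or, $\oplus$) of the values;
* $w$ be the sum of the weights;
* $s$ be the number of special heaps.

Call a move *quiet* if it changes neither $w$ nor $s$. If a move changes $g$ to $g'$, put $\delta=g\oplus g'$. The table shows three facts.

**(a)** Every move has $\delta\neq0$. A quiet move has $\delta$ odd. A move that changes $w$ has $\delta=|\Delta w|\in\{1,2\}$.

**(b)** Any heap can be moved to any smaller value without lowering its weight and without producing a heap of weight 1.

**(c)** Every nonspecial heap of weight 0 that has a move has a quiet move. If its value is 1, it has a quiet move to value 0.

### 4.2 The strategy

Call a position *heavy* if $w\ge2$, or if $w=0$ and $s\ge2$.

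**Proposition.** The P-positions of misère 0.123 are exactly the members of the three sets
$$A:\ w=s=0,\ g\text{ odd};\qquad B:\ w=1,\ g=3;\qquad C:\ \text{heavy},\ g=0.$$

*Proof.* We check that $S=A\cup B\cup C$ obeys (R). The positions without options are the powers of $h_2$, including the empty position. They have $g=w=s=0$ and lie outside $S$.

*No move joins two members of $S$.* Fact (a) excludes every pair, in either direction.

* Within $A$, the move would be quiet with $\delta$ even.
* Within $B$ or within $C$, it would have $\delta=0$.
* Between $A$ and $B$, it would have $|\Delta w|=1$ with $\delta$ even.
* Between $B$ and $C$, it would change $w$ with $\delta=3$.
* Between $A$ and $C$, it must change $w$, since one move changes $s$ by at most 1. It would then have $|\Delta w|=2$ with $\delta$ odd.

*Every position outside $S$ that has an option has one in $S$.* There are four cases.

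1. **$w=s=0$.** Here $g$ is even. By (c) there is a quiet move, and by (a) it reaches $A$.

2. **$w=0$, $s=1$.** Move the special heap to type $(0,0)$ or $(1,0)$, whichever makes $g$ odd. This reaches $A$.

3. **The position is heavy.** Here $g\ne0$. Play as in Nim: choose a heap of value 1 if $g=1$, or of value 2 if $g\ge2$, and use (b) to make the nim-sum zero. The result is heavy, and hence in $C$, unless $w=0$, $s=2$ and the chosen heap is special. In that event $g\ge2$, so the number of heaps of value 2 is odd. One of them is therefore not special, and we choose it instead.

4. **$w=1$.** Here $g\neq3$. One heap $H$ has type $(1,1)$, and all others have weight 0.
   * If $g=1$, move $H$ to type $(0,2)$. This reaches $C$.
   * If $g=2$, the number of heaps of value 1 is even, so there is one besides $H$. Move it quietly to value 0, using (c). This reaches $B$.
   * If $g=0$ and $s=0$, move $H$ to type $(0,0)$. This reaches $A$.
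   * If $g=0$ and $s>0$, move a special heap to type $(1,0)$. This reaches $B$. ∎

### 4.3 The monoid

In the presentation of Theorem B, put $t=az$ and $y=xb$. Since $x^2=a^2=1$, we have $z=at$ and $b=xy$. The last three relations become
$$ty=y,\qquad y^3=y^2,\qquad t^3=t^2,\tag{2}$$
and these imply $z^4=z^2$ and $b^4=b^2$. Hence $Q=V\times L$, where
$$V=\{1,x,a,xa\},\qquad L=\{1,t,t^2,y,y^2\}.$$
Here $V$ is the Klein four-group and $L$ is presented by (2). The five listed elements of $L$ are distinct, because applying (2) to a word $t^sy^w$ preserves $\min(w,2)$ and, when $w=0$, also $\min(s,2)$. Thus $|Q|=20$.

Write $v_0,v_1,v_2,v_3$ for $1,x,a,xa$, so that $v_iv_j=v_{i\oplus j}$. Then
$$\Phi(X)=v_g\,t^s\,y^w$$
defines a homomorphism $F\to Q$. By the table, it takes the values on heaps stated in Theorem B. In particular it is onto.

The sets $A$, $B$, $C$ are the inverse images of $\{x,xa\}$, $\{xay\}$, $\{t^2,y^2\}$. Since $xay=zb$, $t^2=z^2$ and $y^2=b^2$, the Proposition says that the analysis $(Q,\mathcal P,\Phi)$ is correct.

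It remains to distinguish any two distinct elements $v\ell$ and $v'\ell'$, where $v,v'\in V$ and $\ell,\ell'\in L$. If $v\ne v'$, multiply by $vy^2$. The products are $y^2\in\mathcal P$ and $vv'y^2\notin\mathcal P$.

If $v=v'$, consider the following sets.

| $\ell$ | $1$ | $t$ | $t^2$ | $y$ | $y^2$ |
|---|---|---|---|---|---|
| $\{u\in V:u\ell\in\mathcal P\}$ | $\{x,xa\}$ | $\varnothing$ | $\{1\}$ | $\{xa\}$ | $\{1\}$ |

They show that a multiplier in $V$ distinguishes $v\ell$ from $v\ell'$ unless $\{\ell,\ell'\}=\{t^2,y^2\}$. In that case multiply by $vy$. The products are $y\notin\mathcal P$ and $y^2\in\mathcal P$.

The analysis is therefore reduced, and the Observation gives $Q(0.123)\cong Q$. ∎

## Appendix. The range in the hypothesis of Theorem A

This appendix is not used in the proofs above.

Theorem 3 of [1] asks, in our notation, that (1) hold and that the analysis be correct to heap size $n$, for $r\le n<2r+p+d$. As in the theorem of Guy and Smith and the formulation in [4], this must mean that both sides of (1) are verified values. If correctness were required only for heaps smaller than $2r+p+d$, the statement would be false.

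To see this, take the game 0.15, with $d=2$, $r=1$ and $p=10$. A move removes a whole heap of size 1 or 2, or removes two counters and splits the rest into two nonempty heaps.

We use two standard equalities for Nim heaps $*m$, valid in every misère sum ([6]; see also [3, Lecture 2]). First, $*m+*1=*(m\oplus1)$. Second, a game whose options are Nim heaps, at least one of them $*0$ or $*1$, equals the smallest Nim heap that is not among its options. These show successively that $h_1,\dots,h_{13}$ equal Nim heaps of sizes
$$1,1,0,1,1,2,2,1,2,2,1,1,0,$$
in agreement with the table for 0.15 in [4].

Extend this sequence with period 10 and evaluate positions as in misère Nim. The resulting analysis satisfies (1), and it is correct on all positions whose heaps are smaller than $14=2r+p+d$. It treats $h_{14}$ as $*1$, a P-position. But $h_{14}$ has a move to $h_6^2=*2+*2$, which is a P-position. So the analysis is incorrect at $h_{14}$.

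## References

1. T. E. Plambeck, *Taming the wild in impartial combinatorial games*, Integers 5 (2005), #G05; arXiv:math/0501315. Theorem numbers refer to the arXiv version.
2. R. K. Guy and C. A. B. Smith, *The G-values of various games*, Proc. Cambridge Philos. Soc. 52 (1956), 514–526.
3. A. N. Siegel, *Misère games and misère quotients*, in Games of No Chance 5, MSRI Publications 70; arXiv:math/0612616.
4. T. E. Plambeck and A. N. Siegel, *Misère quotients for impartial games*, J. Combin. Theory Ser. A 115 (2008), 593–622; arXiv:math/0609825.
5. T. E. Plambeck and A. N. Siegel, *Misère quotients for impartial games: Supplementary material*, arXiv:0705.2404.
6. J. H. Conway, *On Numbers and Games*, Academic Press, 1976, Chapter 12.
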